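# Infinitely many nonintersecting random walks with arbitrary speeds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borodin and Gorin constructed a Feller process of infinitely many nonintersecting random walks whose speeds $\xi_j$ form a geometric progression. We construct it for every nondecreasing sequence with $\sum 1/\xi_j<\infty$, and show that this condition is necessary. The trajectories of any fixed set of particles converge in total variation on the whole time axis, uniformly in the initial configuration and at the optimal rate. The limit is determinantal from every initial configuration. We also determine the boundary of the Gelfand–Tsetlin graph weighted by an arbitrary positive sequence, which answers a question of Gorin.

## 1. Introduction

### 1.1. The model

We write signatures in nondecreasing order: $\mathbb{GT}_n=\{\lambda\in\mathbb Z^n:\lambda_1\le\dots\le\lambda_n\}$, with $|\lambda|=\sum\lambda_i$. Particle $i$ sits at $\lambda_i+i-1$. The Schur function is
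$$s_\lambda(x)=\det[x_i^{\lambda_j+j-1}]\Big/\prod_{i<j}(x_j-x_i).$$

Let $\xi=(\xi_i)_{i\in I}$ be a countably infinite family of positive numbers. Repetitions are allowed. Let $\mathcal G$ be the set of functions
$$g(x)=Cx^m e^{\gamma_+x+\gamma_-/x}\prod_{k\ge1}\frac{(1+\beta_k^+x)(1+\beta_k^-/x)}{(1-\alpha_k^+x)(1-\alpha_k^-/x)}=\sum_{k\in\mathbb Z}g_kx^k. \tag{1.1}$$
Here $C>0$, $m\in\mathbb Z$, the other parameters are nonnegative and summable, and $\alpha_k^-<\xi_i<1/\alpha_k^+$ for all $i,k$. The Laurent expansion is taken in the annulus containing the $\xi_i$.

Put $W_g(\lambda,\mu)=\det[g_{\mu_i+i-\lambda_j-j}]$. These minors are nonnegative, and by Cauchy–Binet
$$s_\lambda(x)\prod_i g(x_i)=\sum_\mu W_g(\lambda,\mu)s_\mu(x). \tag{1.2}$$
For finite $R\subset S\subset I$, write $\mathbb{GT}_S=\mathbb{GT}_{|S|}$ and define stochastic matrices $P_g^S$ and $\Lambda_R^S$ by
$$P_g^S(\lambda,\mu)=\frac{W_g(\lambda,\mu)}{\prod_{i\in S}g(\xi_i)}\frac{s_\mu(\xi_S)}{s_\lambda(\xi_S)},\qquad
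\frac{s_\lambda(x_R,\xi_{S\setminus R})}{s_\lambda(\xi_S)}=\sum_\kappa\Lambda_R^S(\lambda,\kappa)\frac{s_\kappa(x_R)}{s_\kappa(\xi_R)}.$$
By (1.2), $P_g^SP_h^S=P_{gh}^S$ and $P_g^S\Lambda_R^S=\Lambda_R^SP_g^R$. For $g=e^{tx}$, the matrix $P_g^S$ describes Poisson walks with speeds $\xi_S$ conditioned never to meet [KOR].

An *evolution* is one of the following families:

- $G_t=\exp(t(\gamma_+x+\gamma_-/x))$ for real $t\ge0$;
- $G_t=g^{(1)}\cdots g^{(t)}$ for integer $t\ge0$, where $g^{(k)}\in\mathcal G$.

We denote by $X^S$ the chain whose transition matrix from time $s$ to time $t$ is $P^S_{G_t/G_s}$.

A *coherent system* is a family of probability measures $M_S$ on $\mathbb{GT}_S$ with $M_S\Lambda_R^S=M_R$. These are the Gibbs measures on infinite Gelfand–Tsetlin schemes, and the extreme ones form the *boundary*. Each $g\in\mathcal G$ acts on coherent systems by $M_S\mapsto M_SP_g^S$.

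A coherent system is a *limit system* if
$$M_S=\lim_{k\to\infty}\Lambda_S^{S_k}(\lambda(k),\cdot)\quad\text{for all }S, \tag{1.3}$$
for some finite sets $S_k\uparrow I$ and some $\lambda(k)\in\mathbb{GT}_{S_k}$. Limit systems encode the limits of Schur functions normalized at $\xi$.

### 1.2. Previous results

For $\xi_j=q^{1-j}$ with $0<q<1$, Borodin and Gorin [BG] constructed a Feller limit of these chains, using the intertwining method of [BO]. They proved convergence of finite-dimensional distributions, and computed the correlation kernel for the packed initial configuration. They suggested that the limit should exist for all sufficiently fast growing $\xi$.

The boundary was known in the following cases.

- For constant $\xi$, it is given by the Edrei–Voiculescu theorem [E, Vo, VK, OO].
- For a geometric progression, it consists of one-sided monotone integer sequences (Gorin [G]).
- For a two-sided geometric progression, it consists of two-sided monotone sequences (Cuenca–Gorin [CG]).

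Gorin [G, §1.4] asked what happens for an arbitrary sequence. The Macdonald extensions [C, Ol2] keep the geometric specialization, and the inhomogeneous models of [A] attach their parameters to sites rather than to levels. To my knowledge, both the suggestion in [BG] and the question in [G] have remained open.

### 1.3. New results

The decisive condition is
$$\sum_{i\in I}\min(\xi_i,\xi_i^{-1})<\infty. \tag{S}$$
Under (S) we relabel so that $I$ is $\mathbb N$, $-\mathbb N$ or $\mathbb Z$ and $\xi$ is nondecreasing. We then index the coordinates of $\lambda\in\mathbb{GT}_S$ by $S$ in increasing order, and write $\lambda_R$ for the restriction to $R$. The setting of [BG] is $I=\mathbb N$, where (S) means $\sum1/\xi_j<\infty$. We write $[N]=\{1,\dots,N\}$.

Let $\mathcal N$ be the set of nondecreasing maps $I\to\mathbb Z$. It is dense in the compact space $\widehat{\mathcal N}$ of nondecreasing maps $I\to\mathbb Z\cup\{\pm\infty\}$, with the product topology. For a finite interval $J\subset I$, define $\widehat{\mathbb{GT}}_J$ in the same way. Extend $P_g^J$ to this space by freezing the infinite coordinates and applying $P_g^A$ to the interval $A$ of finite ones.

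A *block* is a finite interval $B\subset I$ such that $\xi_i\ne\xi_j$ whenever $i\in B$ and $j\notin B$. Every finite set lies in a block. For a finite interval $J\supset B$, put
$$\varepsilon_B(j)=\sum_{i\in B}\frac{\min(\xi_i,\xi_j)}{|\xi_i-\xi_j|},\qquad \varepsilon_{B,J}=\sum_{j\notin J}\varepsilon_B(j),\qquad c_B=\prod\Big(1-\frac{\xi_i}{\xi_j}\Big).$$
The product runs over pairs $i<j$ lying in different parts of the partition of $I$ into indices below $B$, in $B$, and above $B$. By (S), $c_B>0$, and $\varepsilon_{B,J}\to0$ as $J\uparrow I$. We write $d_{TV}$ for total variation distance.

**Theorem A (the process).** *Assume (S).*

1. *There are Feller kernels $P_g$ on $\widehat{\mathcal N}$, for $g\in\mathcal G$, such that $P_g^Jf\to P_gf$ uniformly as $J\uparrow I$, for every continuous $f$ depending on finitely many coordinates. They satisfy $P_gP_h=P_{gh}$. In continuous time, $(P_{G_t})$ is a strongly continuous semigroup on $C(\widehat{\mathcal N})$.*
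2. *For any evolution, let $X$ be the corresponding Markov process started at $\nu\in\widehat{\mathcal N}$, taken càdlàg in continuous time. Start $X^J$ at $\nu_J$. Then, for every block $B\subset J$,*
$$d_{TV}\Big((X_B(t))_{t\ge0},\,(X^J_B(t))_{t\ge0}\Big)\le\varepsilon_{B,J}/c_B. \tag{1.4}$$
3. *Finite coordinates stay finite, and infinite ones stay fixed. In particular, for $I=\mathbb N$ the process is Feller on the locally compact space $\{\nu_1>-\infty\}$ of [BG].*

For $I=\mathbb N$ and $J=[N]$, the bound (1.4) is at most $C_B\sum_{j>N}1/\xi_j$. It depends neither on the evolution nor on the initial configuration.

To state the correlation formula, let $I=\mathbb N$, $\nu\in\mathcal N$ and $a_i=\nu_i+i-1$. Define
$$p_n(w)=\frac{s_{\nu_{[n]}}(\xi_{[n-1]},w)}{s_{\nu_{[n-1]}}(\xi_{[n-1]})}\prod_{l<n}(w-\xi_l),\qquad
q_n(\phi)=\frac{\det[\xi_j^{a_1},\dots,\xi_j^{a_{n-1}},\phi(\xi_j)]_{j\le n}}{\det[\xi_j^{a_1},\dots,\xi_j^{a_n}]_{j\le n}}.$$
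For repeated speeds and analytic $\phi$, $q_n(\phi)$ is defined by continuity. Let $[w^k]$ denote a Laurent coefficient in the annulus of (1.1).

**Theorem B (correlations).** *Assume (S) and $I=\mathbb N$. For every evolution and every initial state $\nu\in\mathcal N$, the configurations $\{X_i(t)+i-1\}$ have determinantal space-time correlations. The kernel is*
$$K(x,s;y,t)=-\mathbf 1_{s>t}[w^{x-y}]\frac{G_s(w)}{G_t(w)}+\sum_{n\ge1}[w^x]\big(G_s(w)p_n(w)\big)\;q_n\Big(\frac{z^y}{G_t(z)}\Big), \tag{1.5}$$
*and the series converges absolutely. For $\nu=0$ the series equals*
$$\frac1{(2\pi i)^2}\oint_{|w|=r}dw\int_{r'+i\infty}^{r'-i\infty}dz\;\frac{G_s(w)}{G_t(z)}\prod_{j\ge1}\frac{1-w/\xi_j}{1-z/\xi_j}\;\frac{z^y}{w^{x+1}}\frac1{w-z}, \tag{1.6}$$
*where $0<r<r'<\xi_1$ and $r$ exceeds all poles of $G_s$ and $G_t$.*

The estimate (1.4) and the formula (1.5) strengthen [BG] even for geometric speeds.

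**Theorem C (the boundary, for every positive $\xi$).** *The limit systems are exactly the extreme systems. They are as follows.*

1. *If (S) holds, they are the systems*
$$M_S^\nu=\lim_{J\uparrow I}\Lambda_S^J(\nu_J,\cdot),\qquad\nu\in\mathcal N.$$
*The map $\nu\mapsto M^\nu$ is a homeomorphism onto the boundary, with the topology of pointwise convergence. Relation (1.3) holds with $M=M^\nu$ if and only if $\lambda(k)_i\to\nu_i$ for each $i$. The action of $g$ sends $M^\nu$ to $\int M^{\nu'}P_g(\nu,d\nu')$.*
2. *If (S) fails, they are the systems $M_S^\Phi=P_\Phi^S(0,\cdot)$, with $\Phi\in\mathcal G$ taken up to a constant factor. The action of $g$ is the deterministic map $\Phi\mapsto g\Phi$.*

Condition (S) appears in Pitman's extension of de Finetti's theorem [P], which corresponds to signatures with entries in $\{0,1\}$.

**Proposition D (sharpness).** *Let $\xi_1\le\xi_2\le\cdots$, and start the continuous-time chains $X^{[N]}$ at $0$.*

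1. *Suppose $\sum1/\xi_j=\infty$, and let $t>0$. If $\gamma_-=0$, then $X_m^{[N]}(t)\to0$ in probability for every $m$. If $\gamma_->0$, then $X_1^{[N]}(t)\to-\infty$ in probability.*
2. *Suppose $\sum1/\xi_j<\infty$, $G_t=e^{tx}$, $1\in B$ and $J=[N]$. Then the left side of (1.4) is at least $\prod_j(1+1/\xi_j)^{-1}\sum_{j>N}1/\xi_j$.*

### 1.4. Quoted results

**(F1) Lattice inequalities** [AD]. If nonnegative functions on $\mathbb Z^d$ satisfy $f_1(a)f_2(b)\le f_3(a\vee b)f_4(a\wedge b)$, then $\sum f_1\sum f_2\le\sum f_3\sum f_4$. We also use two standard consequences.

- *Holley:* laws with $p(a)p'(b)\le p(a\wedge b)p'(a\vee b)$ admit a coupling with $a\le b$.
- *FKG:* under a log-supermodular law, increasing functions are nonnegatively correlated.

**(F2) Edrei's theorem** [E]. Let $(g_k)$ be a nonzero sequence with $\sum|g_k|r^k<\infty$ for some $r>0$. Its Toeplitz minors are all nonnegative if and only if its generating function has the form (1.1), with $\alpha_k^-<r<1/\alpha_k^+$.

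**(F3) General boundary theory.** Every coherent system is a mixture of extreme ones [Ol1, Theorem 9.2]. Every extreme system is a limit system along any prescribed exhaustion (Vershik's ergodic method; see [OO, §6]).

**(F4) Total positivity** [GK]. For increasing positive $x_i$ and increasing $a_j$, the matrix $[x_i^{a_j}]$ is totally positive. The determinant of a totally positive matrix is at most the product of two complementary principal minors.

**(F5) Log-concavity** [LPP]. At nonnegative arguments, $s_{\lambda/(l)}^2\ge s_{\lambda/(l-1)}s_{\lambda/(l+1)}$.

The Eynard–Mehta theorem and the RSK correspondence are recalled where they are used.

## 2. Inequalities for Schur functions

All variables in this section are positive. A *pattern* with top row $\lambda\in\mathbb{GT}_n$ consists of rows $\lambda^{(k)}\in\mathbb{GT}_k$, $k\le n$, with $\lambda^{(n)}=\lambda$ and
$$\lambda_i^{(k+1)}\le\lambda_i^{(k)}\le\lambda_{i+1}^{(k+1)}.$$
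Its weight is $\prod x_k^{w_k}$, where $w_k=|\lambda^{(k)}|-|\lambda^{(k-1)}|$. The weights sum to $s_\lambda(x)$, and normalizing them gives a random pattern. If the variables $\xi_R$ are listed first, row $|R|$ has law $\Lambda_R^S(\lambda,\cdot)$. Put
$$m_i(\lambda;x)=x_i\partial_i\log s_\lambda(x)=\mathbb Ew_i.$$
We write $\lambda^\circ$ for $\lambda$ with its last coordinate deleted.

By *reflection* we mean negating and reversing signatures, inverting the variables, and replacing $g(x)$ by $g(1/x)$. It preserves all our constructions, including $c_B$ and $\varepsilon_B$.

**Lemma 2.1.**

1. *$s_\lambda s_\mu\le s_{\lambda\vee\mu}s_{\lambda\wedge\mu}$.*
2. *If $\lambda\le\mu$, the two random patterns can be coupled in entrywise order. Hence $\Lambda_R^S(\lambda,\cdot)$ is stochastically nondecreasing in $\lambda$, and $m_i(\lambda;x)\le m_i(\mu;x)$. In particular, $s_\mu/s_\lambda$ is nondecreasing in each variable.*
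3. *$\partial_i\partial_j\log s_\lambda\le0$ for $i\ne j$.*
4. *If $z\ge\max x_i$, $\lambda\in\mathbb{GT}_{n+1}$ and $\kappa\in\mathbb{GT}_n$, then*
$$s_\lambda(x,z)\,s_\kappa(x)\le s_{(\lambda^\circ\wedge\kappa,\,\lambda_{n+1})}(x,z)\,s_{\lambda^\circ\vee\kappa}(x).$$
5. *If $x_1\le\dots\le x_n$ and $\lambda+e_i$ is a signature, then $s_{\lambda+e_i}(x)/s_\lambda(x)\le x_1+\dots+x_i$.*

These are routine consequences of (F1). Part 1 is known in a stronger form [LPP], and the monotonicity of ratios appears in [KT].

*Proof.* Patterns are closed under entrywise maximum and minimum, and the logarithm of the weight is linear in the entries. So (F1) gives parts 1 and 2; for $m_i$, list $x_i$ first.

With the top row fixed, $w_1$ is an increasing function of the pattern and $w_n$ is decreasing. Thus $x_1x_n\partial_1\partial_n\log s_\lambda=\operatorname{Cov}(w_1,w_n)\le0$. Symmetry gives part 3.

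For $z>\max x_i$, the branching and Pieri rules give
$$z^{-L}s_{(\kappa,L)}(x,z)\longrightarrow s_\kappa(x)\prod_i(1-x_i/z)^{-1}\qquad(L\to\infty).$$
Apply part 1 with $\mu=(\kappa,L)$ and let $L\to\infty$. This proves part 4 for $z>\max x_i$, and continuity covers equality.

By part 4, the ratio in part 5 does not decrease when the last coordinate and the last variable are deleted, as long as $n>i$. For $n=i$, the Pieri rule bounds it by $x_1+\dots+x_i$. ∎

The next lemma drives both halves of Theorem C.

**Lemma 2.2.** *Put $\theta_{ij}=-(x_i-x_j)^2\,\partial_i\partial_j\log s_\lambda(x)$ for $i\neq j$. Then $0\le\theta_{ij}\le1$. If $i,j,k$ are distinct and $x_j$ lies between $x_i$ and $x_k$, then $\theta_{ij}\le\theta_{ik}$.*

*Proof.* Let $F(u,v)$ be $s_\lambda$ as a function of two of its variables, and put $\omega(u,v)=(v-u)F(u,v)$. Up to a factor of the form $c\,f(u)f(v)$, $\omega$ is a determinant in which only two rows vary. It therefore satisfies the Plücker relation
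$$\omega(u,u')\omega(v,v')-\omega(u,v)\omega(u',v')+\omega(u,v')\omega(u',v)=0.$$
Apply $\partial_{u'}\partial_{v'}$ at $u'=u$, $v'=v$. This gives $\omega^2\,\partial_u\partial_v\log|\omega|=F(u,u)F(v,v)$, that is,
$$-(u-v)^2\partial_u\partial_v\log F=1-\frac{F(u,u)F(v,v)}{F(u,v)^2}. \tag{2.1}$$
Together with Lemma 2.1(3), this proves $0\le\theta_{ij}\le1$.

Now let $F(u,v,w)$ be $s_\lambda$ as a function of $(x_i,x_j,x_k)$. By (2.1) and symmetry, $\theta_{ij}\le\theta_{ik}$ is equivalent to
$$F(u,u,v)\,F(v,w,w)\le F(u,u,w)\,F(v,w,v).$$
When $v$ lies between $u$ and $w$, the two points on the left are the coordinatewise minimum and maximum of the two points on the right. The inequality holds because $\log F$ is submodular, by Lemma 2.1(3). ∎

**Corollary 2.3.** *If $\lambda\in\mathbb{GT}_{n+1}$ and $x_i<z$, then*
$$0\le m_i(\lambda;x,z)-m_i(\lambda^\circ;x)\le\frac{x_i}{z-x_i}.$$

*Proof.* The highest power of $z$ in $s_\lambda(x,z)$ has coefficient $s_{\lambda^\circ}(x)$, so the difference tends to $0$ as $z\to\infty$. Now integrate $0\le-\partial_zm_i\le x_i/(z-x_i)^2$ from $z$ to $\infty$. ∎

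## 3. The boundary when (S) holds

Fix a block $B$. For finite $S\supset B$, define
$$H_S(\lambda)=\sum_{i\in B}m_i(\lambda;\xi_S)=\sum_\rho\Lambda_B^S(\lambda,\rho)\,|\rho|.$$
If $S'=S\cup\{j\}$ with $j>\max S$, then Corollary 2.3 gives
$$0\le H_{S'}(\lambda)-H_S(\lambda_S)\le\varepsilon_B(j). \tag{3.1}$$
The function $H_S$ also detects any change in the coordinates in $B$.

**Lemma 3.1.** *If $\lambda\le\mu$ in $\mathbb{GT}_S$, then $H_S(\mu)-H_S(\lambda)\ge c_B\mathbf 1\{\lambda_B\ne\mu_B\}$.*

*Proof.* Let $A=\{i\in S:i\le\max B\}$. If row $|A|$ of a pattern equals $\lambda_A$, then the first $|A|$ entries of all higher rows are forced. The other entries of those rows form an arbitrary pattern with top row $\lambda_{S\setminus A}$. Hence
$$\Lambda_A^S(\lambda,\lambda_A)=\frac{s_{\lambda_A}(\xi_A)\,s_{\lambda_{S\setminus A}}(\xi_{S\setminus A})}{s_\lambda(\xi_S)}\ge\prod_{i\in A,\ j\in S\setminus A}\Big(1-\frac{\xi_i}{\xi_j}\Big). \tag{3.2}$$
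The inequality is (F4) after division by the Vandermonde determinants. It extends to repeated speeds by continuity.

By Lemma 2.1(2), couple $\kappa\le\kappa'$ with laws $\Lambda_A^S(\lambda,\cdot)$ and $\Lambda_A^S(\mu,\cdot)$. Given these, couple $\rho\le\rho'$ with laws $\Lambda_B^A(\kappa,\cdot)$ and $\Lambda_B^A(\kappa',\cdot)$. By (3.2) and its reflection, the event $\{\kappa=\lambda_A,\ \rho'=\kappa'_B\}$ has probability at least $c_B$. On this event, interlacing gives
$$\rho\le\kappa_B=\lambda_B\le\mu_B\le\kappa_B'=\rho'.$$
Since $H_S(\mu)-H_S(\lambda)=\mathbb E(|\rho'|-|\rho|)$, the lemma follows. ∎

**Lemma 3.2.** *Let $B\subset J\subset S$, with $J$ an interval, and let $\lambda\in\mathbb{GT}_S$. Then*
$$d_{TV}\big(\Lambda_B^S(\lambda,\cdot),\Lambda_B^J(\lambda_J,\cdot)\big)\le\varepsilon_{B,J}, \tag{3.3}$$
$$\Lambda_J^S\big(\lambda,\{\kappa:\kappa_B\ne\lambda_B\}\big)\le\varepsilon_{B,J}/c_B. \tag{3.4}$$

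*Proof.* Pass from $S$ to $J$ by repeatedly deleting a largest or smallest element. By reflection, it suffices to treat one step from $R'=R\cup\{j\}$ to $R$, with $j>\max R$.

Let $\lambda\in\mathbb{GT}_{R'}$, and let $\kappa$ have law $\Lambda_R^{R'}(\lambda,\cdot)$. Then $\kappa\ge\lambda_R$, and (3.1) gives
$$\mathbb EH_R(\kappa)-H_R(\lambda_R)=H_{R'}(\lambda)-H_R(\lambda_R)\le\varepsilon_B(j).$$
By Lemma 3.1, $\mathbb P(\kappa_B\ne\lambda_B)\le\varepsilon_B(j)/c_B$.

We can also couple $\rho\le\rho'$ with laws $\Lambda_B^R(\lambda_R,\cdot)$ and $\Lambda_B^{R'}(\lambda,\cdot)$. Then $\mathbb P(\rho\ne\rho')\le\mathbb E(|\rho'|-|\rho|)\le\varepsilon_B(j)$. Summing these bounds over the deleted elements proves the lemma. ∎

**Proof of Theorem C(1), except for the action of $g$.** By (3.3), the limit defining $M_B^\nu$ exists in total variation, uniformly in $\nu$. Every finite set lies in a block, so this defines a coherent system $M^\nu$. Passing to the limit in Lemma 3.2 gives
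$$d_{TV}\big(M_B^\nu,\Lambda_B^J(\nu_J,\cdot)\big)\le\varepsilon_{B,J},\qquad M_J^\nu\{\kappa_B\ne\nu_B\}\le\varepsilon_{B,J}/c_B. \tag{3.5}$$

Let $M$ be any coherent system. By (3.4), the laws of $\lambda_B$ under $M_J$ are Cauchy in total variation as $J\uparrow I$. Their limits are consistent in $B$, so they define a probability measure $\pi_M$ on $\mathcal N$.

For $J\subset J'$, (3.3) shows that $M_B$ is within $\varepsilon_{B,J}$ of $\int\Lambda_B^J(\lambda_J,\cdot)\,M_{J'}(d\lambda)$. Let $J'\uparrow I$, and then $J\uparrow I$. Using (3.5), we obtain
$$M=\int M^\nu\,\pi_M(d\nu).$$
Conversely, if $M=\int M^\nu\pi(d\nu)$, the second bound in (3.5) gives $\pi_M=\pi$. Thus $M\mapsto\pi_M$ is an affine bijection onto the probability measures on $\mathcal N$, and the extreme systems are exactly the $M^\nu$.

If $\lambda(k)_i\to\nu_i$ for all $i$, then (3.3) and (3.5) give (1.3) with $M=M^\nu$. Conversely, suppose that (1.3) holds for some $M$. Choose $J$ with $\varepsilon_{B,J}/c_B\le1/3$. The laws $\Lambda_J^{S_k}(\lambda(k),\cdot)$ converge in total variation, and by (3.4) each gives mass at least $2/3$ to $\{\kappa_B=\lambda(k)_B\}$. Hence $\lambda(k)_B$ is eventually constant for every $B$, and $M=M^\nu$ for the limiting sequence $\nu$.

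The same two arguments, using (3.5), show that $\nu^k\to\nu$ if and only if $M^{\nu^k}\to M^\nu$. ∎

## 4. The dynamics

### 4.1. Adding one particle

**Proposition 4.1.** *Let $B\subset J\subset J'=J\cup\{j\}$ be intervals, with $B$ a block. Start $X'=X^{J'}$ at $\lambda\in\mathbb{GT}_{J'}$ and $X=X^J$ at $\lambda_J$. For any evolution and any finite set of times, the joint laws of $X_B'$ and of $X_B$ at those times differ by at most $\varepsilon_B(j)/c_B$ in total variation.*

*Proof.* By reflection, assume $j>\max J$.

*Reduction to elementary steps.* In (1.1), truncate the products and replace $e^{\gamma x^{\pm1}}$ by $(1+\gamma x^{\pm1}/k)^k$. As $k\to\infty$ the transition matrices converge entrywise, so the joint laws converge. Factors $x^{\pm1}$ are deterministic shifts. It therefore suffices to treat discrete evolutions whose steps are $1+\beta x$, $1+\beta/x$, $(1-\alpha x)^{-1}$ or $(1-\alpha/x)^{-1}$.

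For these four steps, the Pieri rules say that $W_g(\lambda,\mu)=\eta^{|\mu|-|\lambda|}$, for a constant $\eta>0$, when every $\mu_i$ lies respectively in
$$[\lambda_i,\lambda_i+1],\qquad[\lambda_i-1,\lambda_i],\qquad[\lambda_i,\lambda_{i+1}],\qquad[\lambda_{i-1},\lambda_i].$$
Otherwise $W_g(\lambda,\mu)=0$. A missing endpoint is interpreted as $\pm\infty$.

*Coupling.* Suppose that $X_J'(t)\le X(t)$. For $i\in J$, both endpoints of the allowed interval for $X_i'(t+1)$ are at most the corresponding endpoints for $X_i(t+1)$.

Conditionally on $X_j'(t+1)=k$, the law $p$ of $X_J'(t+1)$ is proportional to $\eta^{|\mu|}s_{(\mu,k)}(\xi_{J'})$ on its allowed set. The law $p'$ of $X(t+1)$ is proportional to $\eta^{|\kappa|}s_\kappa(\xi_J)$ on its allowed set. If $\mu$ and $\kappa$ are allowed, then $\mu\wedge\kappa$ is allowed for $p$, and $\mu\vee\kappa$ is allowed for $p'$. Lemma 2.1(4) now gives
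$$p(\mu)p'(\kappa)\le p(\mu\wedge\kappa)p'(\mu\vee\kappa).$$
Apply Holley's theorem and average over $k$. This produces a Markov coupling with $X_J'(t)\le X(t)$ for all $t$.

*A martingale.* Apply $\sum_{i\in B}x_i\partial_i$ to (1.2) at $x=\xi_S$. Termwise differentiation is valid because the series converges in a neighbourhood of that point. For every $S\supset B$ we get
$$P_g^SH_S=H_S+\sum_{i\in B}\frac{\xi_ig'(\xi_i)}{g(\xi_i)}.$$
The added constant does not depend on $S$. Hence
$$Y_t=H_J(X(t))-H_{J'}(X'(t))+\varepsilon_B(j)$$
is a martingale. By (3.1), $Y_0\le\varepsilon_B(j)$. By (3.1) and Lemma 3.1,
$$Y_t\ge H_J(X(t))-H_J(X_J'(t))\ge c_B\mathbf 1\{X_B(t)\ne X_B'(t)\}.$$
The maximal inequality for nonnegative martingales gives
$$\mathbb P\big(X_B(t)\ne X_B'(t)\text{ for some }t\big)\le\varepsilon_B(j)/c_B.\qquad∎$$

### 4.2. The finite chains are Feller

**Lemma 4.2.** *$P_g^J$ preserves $C(\widehat{\mathbb{GT}}_J)$.*

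*Proof.* By factorization and reflection, we may assume that $g$ is a power series with $g(0)=1$. Since $\mathbb{GT}_J$ is dense, it suffices to prove that $P_g^J(\lambda^k,\cdot)\to P_g^J(\lambda,\cdot)$ weakly whenever $\lambda^k\in\mathbb{GT}_J$ and $\lambda^k\to\lambda$.

Let $A$ be the interval of finite coordinates of $\lambda$. We may assume $\lambda_A^k=\lambda_A=:\kappa$. The displacement $d$ in one step is coordinatewise nonnegative. By (1.2) with $x=z\xi_J$, the generating function of $|d|$ is $\prod_{i\in J}g(z\xi_i)/g(\xi_i)$, which does not depend on $k$. So the displacements are tight, and this settles the infinite coordinates. It remains to identify the marginal of $d_A$ under any subsequential limit law $p$ of $d$.

Fix $d\geq 0$, and let $d'$ be $d$ with its coordinates in $A$ replaced by zero. For large $k$, the matrix defining $W_g(\lambda^k,\lambda^k+d)$ is block triangular with respect to the three groups of indices below, in and above $A$. Hence
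$$P_g^J(\lambda^k,\lambda^k+d)=P_g^J(\lambda^k,\lambda^k+d')\,W_g(\kappa,\kappa+d_A)\,\frac{s_{\lambda^k+d}(\xi_J)}{s_{\lambda^k+d'}(\xi_J)},$$
where both sides are read as zero if a vector involved is not a signature.

We claim that the last ratio tends to $s_{\kappa+d_A}(\xi_A)/s_\kappa(\xi_A)$. Suppose first that the speeds are distinct, and expand each determinant $\det[\xi_i^{a_j}]$ over permutations. The gaps between the three groups tend to infinity. So the permutations that do not preserve the groups contribute $o(\prod\xi_i^{a_i})$. The determinant itself is at least a fixed positive multiple of $\prod\xi_i^{a_i}$, because $s_\mu(x)\ge\prod x_i^{\mu_i}$. It is therefore asymptotic to the product of its three diagonal minors, which proves the claim for distinct speeds.

For repeated speeds, the ratio is nondecreasing in each variable by Lemma 2.1(2). Squeezing $\xi_J$ between nearby strictly increasing vectors proves the claim in general.

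Consequently $p(d)=\mathrm{const}\cdot p(d')\,P_g^A(\kappa,\kappa+d_A)$. So $\kappa+d_A$ has law $P_g^A(\kappa,\cdot)$ under $p$. ∎

### 4.3. Proof of Theorem A

Let $\iota_J:\widehat{\mathbb{GT}}_J\to\widehat{\mathcal N}$ extend a signature by repeating its end coordinates. By Lemma 4.2,
$$T_g^Jf(\nu)=\int f(\iota_J\mu)\,P_g^J(\nu_J,d\mu)$$
defines a Markov operator on $C(\widehat{\mathcal N})$. These operators satisfy $T_g^JT_h^J=T_{gh}^J$.

Suppose that $f$ depends only on the coordinates in a block $B\subset J\subset J'$. Iterating Proposition 4.1 gives
$$\|T_g^Jf-T_g^{J'}f\|_\infty\le2\|f\|_\infty\,\varepsilon_{B,J}/c_B. \tag{4.1}$$
This holds first on $\mathcal N$, and then everywhere by continuity. Such functions $f$ are dense, so $T_g^J$ converges strongly to a Markov operator $P_g$. Strong convergence of contractions gives $P_gP_h=P_{gh}$.

In continuous time, the Pieri rule shows that $X^J$ jumps from $\lambda$ to $\lambda\pm e_i$ at rate $\gamma_\pm s_{\lambda\pm e_i}(\xi_J)/s_\lambda(\xi_J)$. Its total jump rate on $\widehat{\mathbb{GT}}_J$ is at most $\sum_{i\in J}(\gamma_+\xi_i+\gamma_-/\xi_i)$. So $T_{G_t}^Jf\to f$ uniformly as $t\to0$, for $f$ as above. Since (4.1) is uniform in $g$, the limit semigroup is strongly continuous. This proves part 1.

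Strong convergence of the operators implies weak convergence of the finite-dimensional distributions of $X_B^J$ to those of $X_B$. Total variation distance is lower semicontinuous under weak convergence. So Proposition 4.1 gives (1.4) for finite sets of times and $\nu\in\mathcal N$. The Feller property extends this to all $\nu\in\widehat{\mathcal N}$. Cylinder events form an algebra that generates the $\sigma$-field of path space, so the bound holds for whole paths. This proves part 2.

The first statement of part 3 holds for each $X^J$, and hence for $X$ by (1.4). When $I=\mathbb N$, both $\{\nu_1>-\infty\}$ and its complement are therefore invariant. So $P_g$ preserves the continuous functions vanishing on the complement, which form the space $C_0(\{\nu_1>-\infty\})$. ∎

**End of the proof of Theorem C(1).** Evaluate $P_g^{J'}\Lambda_B^{J'}=\Lambda_B^{J'}P_g^B$ at $\nu_{J'}$. As $J'\uparrow I$, the right side tends to $M_B^\nu P_g^B$. By (3.3), the left side is within $\varepsilon_{B,J}$ of
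$$\int\Lambda_B^J(\mu_J,\cdot)\,P_g^{J'}(\nu_{J'},d\mu).$$
Let $J'\uparrow I$ and then $J\uparrow I$. Theorem A and (3.5) give $\int M_B^{\nu'}P_g(\nu,d\nu')=M_B^\nu P_g^B$. ∎

This identity defines the boundary dynamics in [BG]. So for geometric speeds our process coincides with theirs.

## 5. The boundary when (S) fails

We prove Theorem C(2). Enumerate $I=\mathbb N$ so that $\xi_1\le\xi_2\le\xi_3$. At least one of the series $\sum_{\xi_j\ge\xi_2}1/\xi_j$ and $\sum_{\xi_j\le\xi_2}\xi_j$ diverges. After reflecting and exchanging the labels $1$ and $3$ if necessary, we may assume that the first one diverges.

Let $M$ satisfy (1.3). Fix $n\ge2$, and for $x=(x_1,\dots,x_n)$ put
$$F_k(x)=\frac{s_{\lambda(k)}(x,\xi_{S_k\setminus[n]})}{s_{\lambda(k)}(\xi_{S_k})},\qquad F(x)=\sum_\kappa M_{[n]}(\kappa)\frac{s_\kappa(x)}{s_\kappa(\xi_{[n]})}.$$
These are the functions $\mathbb E\prod_{i\le n}(x_i/\xi_i)^{w_i}$ for the corresponding random patterns. By (1.3), the laws of $(w_1,\dots,w_n)$ converge.

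**Step 1: convergence in a complex neighbourhood.** Let $p_k$ be the law of $w_i$, and let $p$ be its limit. Shift $\lambda(k)$ to a partition and list $\xi_i$ first. Then (F5) shows that $p_k$ is log-concave, and its support is an interval.

Choose $l_0$ and $L\ge1$ with $p(l_0\pm L)<p(l_0)/2$. The same inequalities hold for $p_k$ when $k$ is large. Log-concavity then gives $p_k(l_0\pm l)\le2^{-l/L}$ for $l\ge L$.

By Hölder's inequality, $\sum_{i\le n}|w_i|$ has a uniformly bounded exponential moment. Hence $F_k\to F$, with all derivatives, in a complex neighbourhood of $\xi_{[n]}$.

**Step 2: a mixed derivative vanishes.** Take a real $x$ in this neighbourhood with $x_1<x_2<\xi_2$. Such points form a nonempty open set. Write $D_i=x_i\partial_i$. Homogeneity gives
$$D_1^2\log s_\lambda=\sum_{j\ne1}\big(-D_1D_j\log s_\lambda\big),$$
and every term on the right is nonnegative.

Apply this to $\lambda(k)$, keeping only the indices $j\in S_k$ with $j>n$ and $\xi_j\ge\xi_2$. For these indices, $x_2$ lies between $x_1$ and $\xi_j$, so Lemma 2.2 gives $\theta_{1j}\ge\theta_{12}$. Therefore
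$$D_1^2\log F_k(x)\ \ge\ \theta_{12}\sum_j\frac{x_1\xi_j}{(\xi_j-x_1)^2}\ \ge\ \theta_{12}\,x_1\sum_j\frac1{\xi_j}.$$
As $k\to\infty$, the left side stays bounded and the last sum diverges. So $\theta_{12}\to0$, and $\partial_1\partial_2\log F=0$ on a nonempty open set.

**Step 3: multiplicativity.** The Laurent series $F$ has symmetric nonnegative coefficients. The interior of its convergence set in $(0,\infty)^n$ is therefore symmetric and logarithmically convex. It contains $\xi_{[n]}$ by Step 1. On this connected set, $\log F$ is analytic and symmetric. So all derivatives $\partial_i\partial_j\log F$ with $i\ne j$ vanish there.

It follows that $w_1,\dots,w_n$ are independent under $M$. The coefficient array of $F$ is then a symmetric tensor of rank one, so
$$F(x)=\prod_{i\le n}\Phi(x_i)/\Phi(\xi_i)$$
for a Laurent series $\Phi$ with nonnegative coefficients. Up to a constant, $\Phi$ is determined by $M_{\{1\}}$. It thus does not depend on $n$, and it converges at every $\xi_i$.

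By the Littlewood–Richardson rule, $s_\lambda F$ is a nonnegative combination of Schur functions. By (1.2), all Toeplitz minors of $\Phi$ are nonnegative, so (F2) gives the form (1.1). Convergence at every $\xi_i$ forces $\alpha_k^-<\xi_i<1/\alpha_k^+$. Hence $\Phi\in\mathcal G$ and $M=M^\Phi$.

**Step 4: extremality.** Let $\Phi\in\mathcal G$. By (F3) and Step 3, $M^\Phi=\int M^\Psi\pi(d\Psi)$, where $\pi$ is supported on extreme systems. Normalize each series so that the product of its values at $\xi_1$ and $\xi_2$ is $1$. Comparing coefficients in two variables gives $\Phi_k\Phi_l=\int\Psi_k\Psi_l\,d\pi$ for all $k,l$. Consequently
$$\int(\Phi_l\Psi_k-\Phi_k\Psi_l)^2\,d\pi=0.$$
So $\Psi$ is proportional to $\Phi$ almost surely, and $M^\Phi$ is extreme. By (F3), it is also a limit system.

Finally, $P_\Phi^SP_g^S=P_{g\Phi}^S$ identifies the action of $g$. ∎

## 6. Correlation functions

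We prove Theorem B.

### 6.1. The finite kernel

Suppose first that $\xi_1,\dots,\xi_N$ are distinct. At times $t_1<\dots<t_k$, the joint law of the particle positions $x^1,\dots,x^k$ of $X^{[N]}$ is proportional to
$$\det\big[(G_{t_1})_{x_i^1-a_j}\big]\ \prod_{l=2}^k\det\big[(G_{t_l}/G_{t_{l-1}})_{x_i^l-x_j^{l-1}}\big]\ \det\big[\xi_j^{x_i^k}/G_{t_k}(\xi_j)\big].$$
The convolution of these kernels is the invertible matrix $A_{ij}=\xi_j^{a_i}$. By the Eynard–Mehta theorem [BR], the law is determinantal with kernel
$$-\mathbf 1_{s>t}(G_s/G_t)_{x-y}+\sum_{i,j\le N}(G_s)_{x-a_i}\,(A^{-1})_{ji}\,\frac{\xi_j^y}{G_t(\xi_j)}.$$

Let $\mathcal I_N\phi$ be the linear combination of $w^{a_1},\dots,w^{a_N}$ that agrees with $\phi$ at $\xi_1,\dots,\xi_N$. The double sum above equals $[w^x](G_s\,\mathcal I_N\phi)$ for $\phi(z)=z^y/G_t(z)$.

The difference $\mathcal I_n\phi-\mathcal I_{n-1}\phi$ vanishes at $\xi_1,\dots,\xi_{n-1}$, so it is a multiple of $p_n$. The coefficient of $w^{a_n}$ in $p_n$ is $1$, so Cramer's rule shows that the multiple is $q_n(\phi)$. Thus
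$$\mathcal I_N\phi=\sum_{n\le N}q_n(\phi)\,p_n. \tag{6.1}$$
The kernel of $X^{[N]}$ is therefore (1.5) truncated at $n=N$. By continuity this remains true for repeated speeds.

### 6.2. Absolute convergence

Choose $r$ as in Theorem B. Let $g\in\mathcal G$ be an entire function with $g(0)=1$, and put $\phi_y=z^y/g(z)$. We claim that
$$\sum_{n\ge1}|p_n(r)\,q_n(\phi_y)|\le
\begin{cases}r^y,&y<a_1,\\ (\xi_1+\dots+\xi_d)^d\,r^{a_1-1},&d:=y-a_1+1\ge1.\end{cases} \tag{6.2}$$
It suffices to bound each partial sum, so by continuity we may assume that the speeds are distinct.

For $0<u_1<\dots<u_n$, Cauchy–Binet gives
$$\det[\phi_y(u_j),u_j^{a_1},\dots,u_j^{a_{n-1}}]=\frac1{\prod_jg(u_j)}\sum_{a_1\le b_1<\dots<b_{n-1}}\det[g_{b_i-a_k}]\,\det[u_j^y,u_j^{b_1},\dots,u_j^{b_{n-1}}]. \tag{6.3}$$

*Case $y<a_1$.* Every term of (6.3) is nonnegative. Taking $u=\xi_{[n]}$ gives $(-1)^{n-1}q_n(\phi_y)\ge0$. Also $(-1)^{n-1}p_n(r)>0$. So all terms of (6.1) are nonnegative at $w=r$.

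Next apply (6.3) to the $N+1$ points $r,\xi_1,\dots,\xi_N$. Its left side is then $(\phi_y(r)-\mathcal I_N\phi_y(r))\det A$, with $\det A>0$. Hence $\mathcal I_N\phi_y(r)\le\phi_y(r)\le r^y$, which proves (6.2) in this case.

*Case $y\ge a_1$.* Terms of (6.3) with $y\in b$ vanish. Otherwise, the configuration $\{y\}\cup b$ is obtained from $\{a_1-1\}\cup b$ by $d$ unit moves to the right. Each move is made by one of the $d$ leftmost particles. Applying Lemma 2.1(5) to each term of (6.3) gives
$$|q_n(\phi_y)|\le(\xi_1+\dots+\xi_d)^d\,|q_n(\phi_{a_1-1})|.$$
The first case now completes the proof of (6.2).

Now consider a general $G_t$. It has no parameters $\alpha^+$, because $\xi_j\to\infty$. Rewrite each of its finitely many factors $1+\beta/z$ with $\beta\ge r$ as $\beta z^{-1}(1+z/\beta)$. This gives $1/G_t=h/g$, where $g$ is as above and
$$h(z)=\sum_{k\le k_0}h_kz^k,\qquad\sum_k|h_k|r^k<\infty.$$
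Since $z^y/G_t=\sum_kh_k\phi_{y+k}$, the bound (6.2) yields $\sum_n|p_n(r)\,q_n(z^y/G_t)|<\infty$.

Finally, Schur functions have nonnegative coefficients, so on $|w|=r$
$$|p_n(w)|\le|p_n(r)|\prod_{l\ge1}\frac{\xi_l+r}{\xi_l-r}.$$
The product converges by (S). Thus the series in (1.5) converges absolutely.

### 6.3. Passing to the limit

If $X_m(t)+m-1>x$, then occupation of the site $x$ at time $t$ is decided by the first $m$ particles. This event has probability tending to one as $m\to\infty$. So (1.4) implies that the correlation functions of $X^{[N]}$ converge to those of $X$. This proves (1.5).

For $\nu=0$, the operator $\mathcal I_N$ is polynomial interpolation. Put $E_N(z)=\prod_{j\le N}(1-z/\xi_j)$. For $|w|=r$, Hermite's formula gives
$$\mathcal I_N\phi(w)=\frac1{2\pi i}\oint\frac{E_N(w)}{E_N(z)}\frac{\phi(z)\,dz}{w-z},$$
where the contour surrounds $\xi_1,\dots,\xi_N$ within $\operatorname{Re}z\ge r'$. In this half-plane, $\phi=z^y/G_t$ has at most polynomial growth. For large $N$ the contour can therefore be opened to the vertical line in (1.6).

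On that line, for each fixed $m$ and all $N\ge m$,
$$|E_N(z)|\ge|E_m(z)|\prod_{j>m}(1-r'/\xi_j).$$
Take $m$ large. Dominated convergence then gives (1.6). ∎

## 7. Proof of Proposition D

Let $G_t=e^{tx}$, and let each letter $j\in[N]$ arrive independently at rate $\xi_j$. By the RSK correspondence [St, Ch. 7], $X^{[N]}(t)$ has the law of the shape of the word formed by time $t$. The number of rows of this shape is the length of a longest strictly decreasing subword. Its longest row has the length of a longest weakly increasing subword.

For $A\subset[N]$, let $\tau_A$ be the first time at which the word contains all letters of $A$ in decreasing order. It is a sum of independent exponential variables with rates $\xi_j$, $j\in A$. Hence
$$\mathbb Ee^{-\tau_A}=\prod_{j\in A}(1+1/\xi_j)^{-1}. \tag{7.1}$$

**Part 2.** The first jump time of the leftmost particle has the law of $\tau_{[N]}$. Test the two path laws in (1.4) against $e^{-\tau}$, where $\tau$ is this jump time. By (7.1) and Theorem A, their distance is at least
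$$\prod_{j\le N}(1+1/\xi_j)^{-1}-\prod_{j\ge1}(1+1/\xi_j)^{-1}\ \ge\ \prod_{j\ge1}(1+1/\xi_j)^{-1}\sum_{j>N}\frac1{\xi_j}.$$

**Part 1, with $\gamma_-=0$.** The case $\gamma_+=0$ is trivial, so rescale time to have $\gamma_+=1$. Given $R>0$, choose disjoint finite sets $A_1,\dots,A_m$ with $\sum_{j\in A_k}1/\xi_j\ge R$. Take $N$ large enough that $[N]$ contains them.

If $X_m^{[N]}(t)>0$, some strictly decreasing subword omits at most $m-1$ letters. It therefore contains all of some $A_k$. By (7.1) and Markov's inequality, this has probability at most $me^t/(1+R)$. Now let $R\to\infty$.

**Part 1, with $\gamma_->0$.** Factor the transition matrix as $P^{[N]}_{e^{t\gamma_-/x}}P^{[N]}_{e^{t\gamma_+x}}$. By reflection and RSK, after the first factor $-X_1^{[N]}$ is distributed as the length of a longest weakly increasing subword of an i.i.d. word. The length of this word is Poisson with mean $t\gamma_-\sum_{j\le N}1/\xi_j$, which tends to infinity.

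Breaking ties at random shows that the subword length dominates the length of a longest increasing subsequence of a uniform permutation of the same size. So it tends to infinity in probability.

Under the second factor, the first particle jumps right at rate at most $\gamma_+\xi_1$, by Lemma 2.1(5). This displacement is tight in $N$. Hence $X_1^{[N]}(t)\to-\infty$ in probability. ∎
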